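\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\I}{\mathbf{i}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{section}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title[Laplace transforms of half-space Macdonald measures]{Laplace transforms of half-space Macdonald measures from a first-order difference equation}
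\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barraquand, Borodin and Corwin expressed two $(q,t)$-Laplace transforms of the half-space Macdonald measure as sums of Mellin--Barnes integrals. We prove both formulas by one short argument. A contour shift in a single variable and a column expansion of a Vandermonde determinant show that the relevant integral of a Macdonald polynomial solves a first-order $q$-difference equation in the Laplace variable. This equation determines the integral. The proof uses neither Noumi's eigenrelation, nor the Pieri rule and index-variable duality, nor analytic continuation in the Laplace variable. It also removes one hypothesis from each formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Half-space Macdonald measures are probability measures on partitions whose degenerations describe random growth in the presence of a boundary, for example the log-gamma polymer in a half-quadrant. Barraquand, Borodin and Corwin \cite{BBC} built their theory in analogy with the full-space theory of \cite{BC}. The two main theorems of \cite{BBC}, Theorems A and B there, compute $(q,t)$-deformed Laplace transforms. Theorem B is the one that governs the polymer partition function. It is also the harder one, because its left-hand side is not the sum of its moment generating series.

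The purpose of this paper is to prove both theorems together, starting only from facts in Macdonald's book \cite{Mac}. The argument has three parts.
\begin{description}
\item[An identity in one variable] Moving a Mellin--Barnes contour by one unit gives a formula of integration by parts (Lemma \ref{lem:parts}).
\item[A difference equation] The coefficients of Macdonald's difference operators are shifted Vandermonde determinants. One column expansion therefore turns the identity in one variable into a first-order equation for an $n$-fold integral. Solving it evaluates the integral, for all partitions and all values of the Laplace variable at once (Proposition \ref{prop:eigen}).
\item[Summation and residues] The integral is taken against a finite measure with compact support, so it may be summed over partitions. The result is the residue expansion of the desired formula (Section \ref{sec:proof}).
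\end{description}

\subsection{Half-space Macdonald measures}
\label{sec:measures}

Fix $q\in(0,1)$ and $t\in[0,1)$, and write
\[
(x)_\infty=\prod_{m\geqslant 0}(1-q^m x),\qquad \phi(x)=\frac{(tx)_\infty}{(x)_\infty}.
\]
Let $P_\la$ and $Q_{\la/\mu}$ be the Macdonald symmetric functions. Set $\ve_\la=\sum_{\mu'\text{ even}} b^{\rm el}_\mu Q_{\la/\mu}$, where $b^{\rm el}_\mu\geqslant 0$ are the coefficients of the Littlewood identity \cite[VI.7, Ex.~4]{Mac}. Let $\rho$ be the Macdonald nonnegative specialization defined by
\[
\Pi(u;\rho):=\sum_{m\geqslant0}u^mQ_{(m)}(\rho)=e^{\gamma u}\prod_{j\geqslant 1}\phi(\alpha_j u)(1+\beta_j u),
\]
where $\alpha_j,\beta_j,\gamma\geqslant 0$ and $\sum_j(\alpha_j+\beta_j)<\infty$; see \cite[Section 2.2.1]{BC}. Throughout, $a=(a_1,\dots,a_n)\in(0,1)^n$ satisfies $a_i\alpha_j<1$ for all $i,j$. The \emph{half-space Macdonald measure} gives a partition $\la$ with at most $n$ parts the probability
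\[
\frac{P_\la(a)\,\ve_\la(\rho)}{Z(a)},\qquad\text{where}\quad Z(x)=\prod_{i=1}^n\Pi(x_i;\rho)\prod_{1\leqslant i<j\leqslant n}\phi(x_ix_j).
\]
We denote the corresponding expectation by $\EE$.

\subsection{Laplace transform formulas}
\label{sec:results}

Let $\D_R$ be the line $R+\I\R$, oriented upwards. We use the notations
\[
\kappa(s)=\Gamma(-s)\Gamma(1+s)=-\frac{\pi}{\sin\pi s},\qquad H(w)=\Pi(w;\rho)\prod_{j=1}^n\phi(wa_j),
\]
\[
\mathcal G(w)=\frac{1}{H(w)}\prod_{j=1}^n\phi(w/a_j),\qquad \overline{\mathcal G}(w)=\frac{1}{H(w)}\prod_{j=1}^n\phi(a_j/w),
\]
and
\[
\mathcal A_{\vec s}(\vec w)=\prod_{1\leqslant i<j\leqslant k}
\frac{(q^{s_j}w_j-q^{s_i}w_i)(w_i-w_j)}{(q^{s_i}w_i-w_j)(q^{s_j}w_j-w_i)}\,
\frac{\phi(q^{s_i+s_j}w_iw_j)\,\phi(w_iw_j)}{\phi(q^{s_i}w_iw_j)\,\phi(q^{s_j}w_iw_j)}.
\]
In the two theorems below, the contours for the variables $w_i$ are positively oriented and surround $a_1,\dots,a_n$ but no other singularity; Section \ref{sec:integrand} gives an explicit choice. The power $(-z)^s$ is the principal branch, and the terms with $k=0$ equal $1$.

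\begin{theoremintro}
\label{th:A}
Suppose that $R\in(0,1)$ satisfies $q^R<a_i/a_j$ for all $i,j$. Then, for $z\in\C\setminus\R_{>0}$,
\begin{multline*}
\EE\left[\prod_{i=1}^n\frac{(q^{\la_i}t^{n-i+1}z)_\infty}{(q^{\la_i}t^{n-i}z)_\infty}\right]
=\sum_{k=0}^n\frac1{k!}\int_{\D_R^k}\frac{\dd\vec s}{(2\I\pi)^k}\oint\frac{\dd\vec w}{(2\I\pi)^k}\ \mathcal A_{\vec s}(\vec w)\\
\times\prod_{i=1}^k\kappa(s_i)\frac{\mathcal G(w_i)}{\mathcal G(q^{s_i}w_i)}\,\frac{\phi(w_i^2)\,(-z)^{s_i}}{\phi(q^{s_i}w_i^2)\,(q^{s_i}-1)w_i}.
\end{multline*}
\end{theoremintro}

\begin{theoremintro}
\label{th:B}
Suppose that $R\in(0,1)$ satisfies $a_i<q^R<a_i/a_j$ and $a_i\alpha_j<q^R$ for all $i,j$. Then, for $z\in\C\setminus\R_{>0}$,
\begin{multline*}
\EE\left[\prod_{i=1}^n\frac{(q^{-\la_i}t^{i}z)_\infty}{(q^{-\la_i}t^{i-1}z)_\infty}\right]
=\sum_{k=0}^n\frac1{k!}\int_{\D_R^k}\frac{\dd\vec s}{(2\I\pi)^k}\oint\frac{\dd\vec w}{(2\I\pi)^k}\ \mathcal A_{-\vec s}(\vec w)\\
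\times\prod_{i=1}^k\kappa(s_i)\frac{\overline{\mathcal G}(w_i)}{\overline{\mathcal G}(q^{-s_i}w_i)}\,\frac{\phi(w_i^2)\,(-z)^{s_i}}{\phi(q^{-s_i}w_i^2)\,(1-q^{s_i})w_i}.
\end{multline*}
\end{theoremintro}

The precise statements in \cite[Section 3.4]{BBC} also assume that $ta_i/a_j<1$ for all $i,j$, which we do not need. Their remaining conditions follow from the ones above.

\subsection{Relation to earlier work}
\label{sec:earlier}

Both proofs in \cite{BBC} start from Noumi's $q$-integral operator, a power series in $z$ that is diagonal on Macdonald polynomials \cite{FHHSY,NS}. It had been used for full-space measures in \cite{BCGS}. For Theorem \ref{th:B}, the authors of \cite{BBC} derive a reflected eigenrelation from the Pieri rule, index-variable duality and a coefficient computation in \cite{BC}. That relation converges only in a disc which depends on $\la$. They therefore convert it into a Mellin--Barnes operator $\mathbf M^z_n$, continue analytically in $z$, sum over $\la$, move the contours to $\D_R$, and take residues. Theorem \ref{th:A} is treated separately. Of these steps we keep only the summation and the residues.

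Several of the ideas below come from elsewhere. The integral in Definition \ref{def:L} is, up to inversion of the variables and normalization, the operator $\mathbf M^z_n$ of \cite{BBC} with its contours already on $\D_R$. The difference equation \eqref{eq:wronski} is an integral version of the Wronski relation of Noumi and Sano \cite{NS}, who also use that relation to find the eigenvalue. They prove it coefficient by coefficient, from a multivariate summation identity; another proof, through Kajihara's transformation, is in \cite{HLNR}. Deriving a difference equation in an exponent by integration by parts is Aomoto's method \cite{Aom}, and similar recurrences evaluate the $q$-Dixon--Anderson integral in \cite{IF}. Macdonald operators are moved under an integral sign in \cite{MN,Ok}. The residue computation in Section \ref{sec:residues} is a rearrangement of those in \cite[Lemma 4.12]{BCGS} and \cite{BBC}.

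Our contribution is the derivation of \eqref{eq:wronski} from Lemma \ref{lem:parts} and the determinant \eqref{eq:column}, which we have not seen in the literature. It is carried out on the integral itself, so no series in $z$ ever appears. No result of the papers cited in this subsection is used in the proofs.

\subsection{Outline of the paper}

\begin{description}
\item[Section \ref{sec:background}] We state the standard facts about Macdonald polynomials that we need.
\item[Section \ref{sec:eigen}] We evaluate the Mellin--Barnes integral of a Macdonald polynomial.
\item[Section \ref{sec:proof}] We deduce Theorems \ref{th:A} and \ref{th:B}.
\end{description}

\section{Background on Macdonald polynomials}
\label{sec:background}

\subsection{The Littlewood identity}

The polynomial $P_\la(x_1,\dots,x_n)$ has nonnegative coefficients, by the tableau formula \cite[VI, (7.13$'$)]{Mac}. The skew Cauchy and Littlewood identities \cite[VI.7, Ex.~6 and Ex.~4]{Mac} give the following equalities of power series in $x=(x_1,\dots,x_n)$:
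\[
\sum_\la P_\la(x)Q_{\la/\mu}(\rho)=P_\mu(x)\prod_{i}\Pi(x_i;\rho),\qquad
\sum_{\mu'\text{ even}}b_\mu^{\rm el}P_\mu(x)=\prod_{i<j}\phi(x_ix_j).
\]
Combining them, we obtain
\begin{equation}
\label{eq:littlewood}
\sum_\la P_\la(x)\,\ve_\la(\rho)=Z(x).
\end{equation}
Every term on the left has nonnegative coefficients, and $Z$ is holomorphic on the polydisc where $|x_i|<1$ and $|x_i|\alpha_j<1$ for all $i,j$. Hence \eqref{eq:littlewood} converges absolutely on this polydisc.

\subsection{Macdonald difference operators}

Let $\Delta(x)=\prod_{i<j}(x_i-x_j)=\det[x_i^{n-j}]_{i,j=1}^n$. For $I\subseteq\{1,\dots,n\}$, let $q^Ix$ be the vector obtained from $x$ by multiplying the coordinates indexed by $I$ by $q$, and define $t^Ix$ likewise. We consider Laurent polynomials $f$ and numbers $y_1,\dots,y_n\geqslant0$ such that
\begin{equation}
\label{eq:macdonald}
\sum_{I\subseteq\{1,\dots,n\}}(-u)^{|I|}\,\Delta(t^Ix)\,f(q^Ix)=\Delta(x)f(x)\prod_{i=1}^n(1-uy_i)\qquad\text{for all }u\in\C.
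\end{equation}

\begin{lemma}
\label{lem:macdonald}
For every partition $\la$ with at most $n$ parts, \eqref{eq:macdonald} holds for
\begin{enumerate}
\item $f(x)=P_\la(x_1,\dots,x_n)$ and $y_i=q^{\la_i}t^{n-i}$;
\item $f(x)=P_\la(1/x_1,\dots,1/x_n)$ and $y_i=q^{-\la_i}t^{i-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is the eigenrelation for Macdonald's difference operators \cite[VI, (3.4), (3.5) and (4.15)]{Mac}. It is an identity of rational functions in $q,t,x,u$. Substitute $(1/q,1/t,1/x,t^{n-1}u)$ for these variables. This does not change the coefficients of $P_\la$, by \cite[VI, (4.14)]{Mac}. Since $\Delta(1/x)=\pm\Delta(x)/(x_1\cdots x_n)^{n-1}$, the result is (2). The case $t=0$ follows by continuity.
\end{proof}

\section{A Mellin--Barnes eigenrelation}
\label{sec:eigen}

In this section $z\in\C\setminus\R_{\geqslant0}$ and $R\in(0,1)$, and $b_1,\dots,b_n$ are positive numbers such that $q^Rb_i<b_j$ and $tb_i\neq b_j$ for all $i,j$. Put
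\[
A(x)=\prod_{j=1}^n(1-x/b_j),\qquad W(x)=\prod_{j=1}^n\frac{(qx/b_j)_\infty}{(tx/b_j)_\infty}.
\]
The function $W$ is holomorphic on the disc $|x|<\min_jb_j$, which contains $q^sb_i$ whenever $\Real s\geqslant R$. It is finite and nonzero at each $b_i$. From $(x)_\infty=(1-x)(qx)_\infty$ we get
\begin{equation}
\label{eq:pearson}
A(qx)W(qx)=A(tx)W(x).
\end{equation}

\begin{definition}
\label{def:L}
For $1\leqslant i\leqslant n$, define a linear functional on functions of one variable by
\begin{equation}
\label{eq:ell}
\ell_{i,z}[g]=g(b_i)+\int_{\D_R}\frac{\dd s}{2\I\pi}\,\kappa(s)(-z)^s\,\frac{W(q^sb_i)}{W(b_i)}\,g(q^sb_i).
\end{equation}
For a function of $x_1,\dots,x_n$, let $L_z$ denote the result of applying $\ell_{i,z}$ in the variable $x_i$ for every $i$.
\end{definition}

Since $|\arg(-z)|<\pi$, the factor $\kappa(s)(-z)^s$ decays exponentially as $|\Imag s|\to\infty$, uniformly in vertical strips. Thus $\ell_{i,z}$ is integration against a finite complex measure, carried by the point $b_i$ and the circle $|x|=q^Rb_i$, and $L_z$ is integration against the product of these measures. Because $(-qz)^s=q^s(-z)^s$, we have for every Laurent polynomial $g$
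\begin{equation}
\label{eq:scaling}
L_{qz}[g]=L_z[\,e\,g\,],\quad\text{where } e(x)=\frac{x_1\cdots x_n}{b_1\cdots b_n},
\qquad\text{and}\qquad
\lim_{N\to\infty}L_{q^Nz}[g]=g(b).
\end{equation}
The limit holds because the integral in \eqref{eq:ell} is $O(q^{NR})$ when $z$ is replaced by $q^Nz$.

\begin{lemma}
\label{lem:parts}
For every Laurent polynomial $g$ in one variable and every $i$,
\[
\ell_{i,z}\big[A(x)g(x)\big]=z\,\ell_{i,z}\big[A(tx)g(qx)\big].
\]
\end{lemma}

\begin{proof}
Let $h(s)=A(q^sb_i)W(q^sb_i)g(q^sb_i)/W(b_i)$. This function is holomorphic and bounded for $R\leqslant\Real s\leqslant R+1$. As $A(b_i)=0$, the left-hand side is the integral of $\kappa(s)(-z)^sh(s)/(2\I\pi)$ over $\D_R$. Move the contour to $\D_{R+1}$. The only pole crossed is $s=1$, where $\kappa$ has residue $1$. Since $\kappa(s+1)=-\kappa(s)$, the left-hand side equals
\[
z\,h(1)+z\int_{\D_R}\frac{\dd s}{2\I\pi}\,\kappa(s)(-z)^s\,h(s+1).
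\]
By \eqref{eq:pearson}, $h(s+1)=A(tq^sb_i)\,g(q^{s+1}b_i)\,W(q^sb_i)/W(b_i)$ for $s\in\D_R$ and for $s=0$. So this is the right-hand side.
\end{proof}

\begin{proposition}
\label{prop:eigen}
If the Laurent polynomial $f$ and the numbers $y_1,\dots,y_n\geqslant0$ satisfy \eqref{eq:macdonald}, then
\[
L_z[\Delta f]=\Delta(b)f(b)\prod_{i=1}^n\phi(zy_i).
\]
\end{proposition}

\begin{proof}
Write $F(z)=L_z[\Delta f]$. For a polynomial $p$ in $x_1,\dots,x_n$, set
\[
B(p)=\sum_{I\subseteq\{1,\dots,n\}}(-z)^{|I|}\,L_z\big[p(t^Ix)f(q^Ix)\big].
\]
Use \eqref{eq:macdonald} with $u=z$ and with $u=tz$. Together with $e(t^Ix)=t^{|I|}e(x)$ and \eqref{eq:scaling}, it gives
\[
B(\Delta)=F(z)\prod_{i=1}^n(1-zy_i),\qquad B(e\Delta)=F(qz)\prod_{i=1}^n(1-tzy_i).
\]
We show that these two quantities are equal.

First, $B(p)=0$ if $p(x)=A(x_i)r(x)$ for some $i$ and some polynomial $r$ that does not involve $x_i$. Indeed, for each $I\not\ni i$, the terms indexed by $I$ and $I\cup\{i\}$ cancel, by Lemma \ref{lem:parts} in the variable $x_i$.

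Second, we have
\begin{equation}
\label{eq:column}
\det\begin{pmatrix}
A(x_1)&x_1^{n-1}&\cdots&x_1\\
\vdots&\vdots&&\vdots\\
A(x_n)&x_n^{n-1}&\cdots&x_n
\end{pmatrix}
=(-1)^n\big(e(x)-1\big)\Delta(x).
\end{equation}
Indeed, the leading term of $A$ contributes $(-1)^ne\Delta$, its constant term contributes $(-1)^{n-1}\Delta$, and its other terms are multiples of the other columns. Expanding along the first column writes the determinant as a sum of polynomials of the form $A(x_i)r(x)$ just considered. Hence $B(e\Delta)=B(\Delta)$, that is,
\begin{equation}
\label{eq:wronski}
F(z)=F(qz)\prod_{i=1}^n\frac{1-tzy_i}{1-zy_i}.
\end{equation}
Iterate \eqref{eq:wronski} $N$ times and let $N\to\infty$. By \eqref{eq:scaling}, $F(q^Nz)$ tends to $\Delta(b)f(b)$, while the accumulated product tends to $\prod_i\phi(zy_i)$.
\end{proof}

\section{Proof of Theorems \ref{th:A} and \ref{th:B}}
\label{sec:proof}

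For $z=0$ both sides of each formula equal $1$, so let $z\in\C\setminus\R_{\geqslant0}$. We treat the two theorems together by setting
\[
\begin{array}{llll}
\text{for Theorem \ref{th:A}:}\quad&\e=1,&c=1,&y_i(\la)=q^{\la_i}t^{n-i};\\[2pt]
\text{for Theorem \ref{th:B}:}\quad&\e=-1,\quad&c=q^{-R},\quad&y_i(\la)=q^{-\la_i}t^{i-1}.
\end{array}
\]
In both cases the observable is $O(\la)=\prod_i\phi(zy_i(\la))$, and the hypotheses read
\begin{equation}
\label{eq:hyp}
q^R<a_i/a_j,\qquad ca_i<1,\qquad ca_i\alpha_j<1\qquad\text{for all }i,j.
\end{equation}
Put $b_i=a_i^\e$ and $V(v)=\prod_{j}\phi(v/b_j)$. For a vector $x$, we write $x^\e=(x_1^\e,\dots,x_n^\e)$. Call $a$ \emph{generic} if the $a_i$ are distinct and $ta_i\neq a_j$ for all $i,j$. For generic $a$, the numbers $b_i$ satisfy the assumptions of Section \ref{sec:eigen}.

\subsection{The integrand and the contours}
\label{sec:integrand}

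In the $k$th term of either formula, introduce the variables
\[
v_i=w_i^\e,\qquad x_i=q^{s_i}v_i,\qquad u_i=x_i^\e=q^{\e s_i}w_i.
\]
The rational factor of $\mathcal A_{\e\vec s}(\vec w)$ is a product of cross-ratios of the $u_i$ and $w_i$, so it is unchanged if $(u,w)$ is replaced by $(x,v)$. Moreover $\e\,\dd w_i/((q^{s_i}-1)w_i)=\dd v_i/(x_i-v_i)$. By Cauchy's determinant formula
\[
\det\left[\frac1{x_i-v_j}\right]_{i,j=1}^k=\prod_{i}\frac1{x_i-v_i}\prod_{i<j}\frac{(x_j-x_i)(v_i-v_j)}{(x_i-v_j)(x_j-v_i)},
\]
the $k$th term therefore equals
\begin{equation}
\label{eq:Tk}
T_k=\frac1{k!}\int_{\D_R^k}\frac{\dd\vec s}{(2\I\pi)^k}\oint\frac{\dd\vec v}{(2\I\pi)^k}\ \Xi(\vec u,\vec w)\,\det\left[\frac1{x_i-v_j}\right]_{i,j=1}^k\ \prod_{i=1}^k\kappa(s_i)(-z)^{s_i}\frac{V(v_i)}{V(x_i)},
\end{equation}
where
\[
\Xi(\vec u,\vec w)=\prod_{1\leqslant i<j\leqslant k}\frac{\phi(u_iu_j)\,\phi(w_iw_j)}{\phi(u_iw_j)\,\phi(u_jw_i)}\ \prod_{i=1}^k\frac{H(u_i)\,\phi(w_i^2)}{H(w_i)\,\phi(u_iw_i)}.
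\]

We now fix the contours. Let $U\subset\{\Real w>0\}$ be a finite union of disjoint closed discs whose interior contains all the $a_j$, and such that
\[
q^R<|w/w'|,\qquad c|w|<1,\qquad c|w|\alpha_j<1\qquad\text{for all }w,w'\in U\text{ and all }j.
\]
By \eqref{eq:hyp}, small discs around the $a_j$ will do. Let $w_i\in U$ and $s_i\in\D_R$ for all $i$. Then $x_i\neq v_j$. The factors $\Pi(u_i;\rho)$ and $1/\Pi(w_i;\rho)$ are holomorphic. Every argument of $\phi$ in $\Xi$ and in $V(x_i)$ lies in the open unit disc, where $\phi$ is holomorphic and nonzero. Finally $|qv_i/b_j|<1$, so $V(v_i)$ can only be singular at the points $v_i=b_j$.

Thus $\partial U$ surrounds the $a_j$ and no other singularity. By Cauchy's theorem, we may take it as the contour for each $w_i$. Its image under $w\mapsto w^\e$ is positively oriented around the $b_j$. Apart from $\kappa(s_i)(-z)^{s_i}$, the integrand depends on $s_i$ only through $q^{s_i}$, which stays on a circle. So \eqref{eq:Tk} converges absolutely and, for fixed $U$, depends continuously on $a$.

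\subsection{Summation over partitions}
\label{sec:summation}

Let $a$ be generic. Lemma \ref{lem:macdonald} and Proposition \ref{prop:eigen} give, for every $\la$,
\[
O(\la)P_\la(a)=\frac{L_z\big[\Delta(x)P_\la(x^\e)\big]}{\Delta(b)}.
\]
On the support of $L_z$ we have $|x_i^\e|\leqslant ca_i$, and hence $|P_\la(x^\e)|\leqslant P_\la(ca)$. By \eqref{eq:littlewood} and \eqref{eq:hyp}, $\sum_\la P_\la(ca)\ve_\la(\rho)=Z(ca)$ is finite. We may thus multiply by $\ve_\la(\rho)$ and sum under the integral. This shows that $\sum_\la|O(\la)|P_\la(a)\ve_\la(\rho)<\infty$ and that
\begin{equation}
\label{eq:nfold}
\EE[O(\la)]=L_z\left[\frac{\Delta(x)}{\Delta(b)}\,\frac{Z(x^\e)}{Z(a)}\right].
\end{equation}

\subsection{Matching the residues}
\label{sec:residues}

We keep $a$ generic. Expand $L_z$ according to the set $I$ of indices $i$ for which the integral in \eqref{eq:ell} is chosen rather than the point mass. In the term indexed by $I$, we have $x_i=q^{s_i}b_i$ for $i\in I$ and $x_i=b_i$ otherwise. We compute the two ratios in \eqref{eq:nfold}.

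The polynomials $A(x)/(A'(b_j)(x-b_j))$, $1\leqslant j\leqslant n$, are the Lagrange interpolation basis for the nodes $b_j$. Hence $\Delta(x)/\Delta(b)$ is the determinant of their values at $x_1,\dots,x_n$. The rows indexed by $i\notin I$ are rows of the identity matrix, so
\[
\frac{\Delta(x)}{\Delta(b)}=\det\left[\frac1{x_i-b_j}\right]_{i,j\in I}\ \prod_{i\in I}\frac{A(x_i)}{A'(b_i)}.
\]
Since $V=1/(AW)$, the function $V$ has a simple pole at each $b_i$, and
\[
\frac{A(x_i)}{A'(b_i)}\,\frac{W(x_i)}{W(b_i)}=\frac{1}{V(x_i)}\Res_{v=b_i}V(v).
\]
Next, with $u_i=x_i^\e$,
\[
\frac{Z(x^\e)}{Z(a)}=\prod_{i\in I}\frac{\Pi(u_i;\rho)}{\Pi(a_i;\rho)}\ \prod_{\substack{i,j\in I\\ i<j}}\frac{\phi(u_iu_j)}{\phi(a_ia_j)}\ \prod_{i\in I,\,j\notin I}\frac{\phi(u_ia_j)}{\phi(a_ia_j)}=\Xi\big((u_i)_{i\in I},(a_i)_{i\in I}\big).
\]
For the last equality, extend the third product to all $j$ and compensate with the factor $\prod_{i,j\in I}\phi(a_ia_j)/\phi(u_ia_j)$. Altogether, the term of \eqref{eq:nfold} indexed by $I$ is
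\begin{equation}
\label{eq:termI}
\int_{\D_R^{I}}\Xi\big((u_i)_{i\in I},(a_i)_{i\in I}\big)\,\det\left[\frac1{x_i-b_j}\right]_{i,j\in I}\ \prod_{i\in I}\kappa(s_i)(-z)^{s_i}\,\frac{\Res_{v=b_i}V(v)}{V(x_i)}\,\frac{\dd s_i}{2\I\pi}.
\end{equation}

Now evaluate the integrals over $\vec v$ in \eqref{eq:Tk} by residues, at the points $\vec v=(b_{i_1},\dots,b_{i_k})$. If two indices coincide, the determinant has two equal columns and the residue is zero. Otherwise the residue, integrated over $\vec s$, is \eqref{eq:termI} with $I=\{i_1,\dots,i_k\}$. Each set $I$ of size $k$ occurs $k!$ times, so $T_k$ is the sum of \eqref{eq:termI} over these sets. Therefore
\begin{equation}
\label{eq:final}
\EE[O(\la)]=\sum_{k=0}^nT_k.
\end{equation}

\subsection{Non-generic parameters}

Let $a$ be any vector satisfying \eqref{eq:hyp}. These conditions are open and generic vectors are dense. So we may choose a generic $a^*$ satisfying \eqref{eq:hyp} with $a_i^*>a_i$ for all $i$. For $a'$ close to $a$ we have $P_\la(a')\leqslant P_\la(a^*)$, and $\sum_\la|O(\la)|P_\la(a^*)\ve_\la(\rho)$ is finite by Section \ref{sec:summation}. By dominated convergence, the left-hand side of \eqref{eq:final} is well defined and continuous at $a$. The right-hand side is continuous at $a$ by Section \ref{sec:integrand}, where one set $U$ serves for all $a'$ close to $a$. Letting generic vectors $a'$ tend to $a$ proves \eqref{eq:final} in general. This completes the proof of Theorems \ref{th:A} and \ref{th:B}. \qed

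\begin{remark}
The boundary enters only through the function $Z$. For the full-space measure of \cite{BC}, one replaces $\ve_\la$ by $Q_\la$ and $Z(x)$ by $\prod_i\Pi(x_i;\rho)$. The same proof then gives \eqref{eq:final} with $\Xi=\prod_i\Pi(u_i;\rho)/\Pi(w_i;\rho)$, which is the expansion of a Fredholm determinant. For $\e=1$ this is the Mellin--Barnes form of \cite[Theorem 4.8]{BCGS}.
\end{remark}

\begin{thebibliography}{FHHSY09}

\bibitem[Aom87]{Aom}
K.~Aomoto, \emph{Jacobi polynomials associated with Selberg integrals}, SIAM J. Math. Anal. \textbf{18} (1987), 545--549.

\bibitem[BBC20]{BBC}
G.~Barraquand, A.~Borodin, and I.~Corwin, \emph{Half-space Macdonald processes}, Forum Math. Pi \textbf{8} (2020), e11; arXiv:1802.08210.

\bibitem[BC14]{BC}
A.~Borodin and I.~Corwin, \emph{Macdonald processes}, Probab. Theory Related Fields \textbf{158} (2014), 225--400; arXiv:1111.4408.

\bibitem[BCGS16]{BCGS}
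A.~Borodin, I.~Corwin, V.~Gorin, and S.~Shakirov, \emph{Observables of Macdonald processes}, Trans. Amer. Math. Soc. \textbf{368} (2016), 1517--1558; arXiv:1306.0659.

\bibitem[FHHSY09]{FHHSY}
B.~Feigin, K.~Hashizume, A.~Hoshino, J.~Shiraishi, and S.~Yanagida, \emph{A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials}, J. Math. Phys. \textbf{50} (2009), 095215; arXiv:0904.2291.

\bibitem[HLNR22]{HLNR}
M.~Halln\"as, E.~Langmann, M.~Noumi, and H.~Rosengren, \emph{From Kajihara's transformation formula to deformed Macdonald--Ruijsenaars and Noumi--Sano operators}, Selecta Math. (N.S.) \textbf{28} (2022); arXiv:2105.01936.

\bibitem[IF15]{IF}
M.~Ito and P.~J. Forrester, \emph{The $q$-Dixon--Anderson integral and multi-dimensional ${}_1\psi_1$ summations}, J. Math. Anal. Appl. \textbf{423} (2015); arXiv:1308.6650.

\bibitem[Mac95]{Mac}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second ed., Oxford University Press, 1995.

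\bibitem[MN97]{MN}
K.~Mimachi and M.~Noumi, \emph{An integral representation of eigenfunctions for Macdonald's $q$-difference operators}, T\^ohoku Math. J. \textbf{49} (1997), 517--525.

\bibitem[NS21]{NS}
M.~Noumi and A.~Sano, \emph{An infinite family of higher-order difference operators that commute with Ruijsenaars operators of type $A$}, Lett. Math. Phys. \textbf{111} (2021); arXiv:2012.03135.

\bibitem[Oko98]{Ok}
A.~Okounkov, \emph{(Shifted) Macdonald polynomials: $q$-integral representation and combinatorial formula}, Compositio Math. \textbf{112} (1998), 147--182; arXiv:q-alg/9605013.

\end{thebibliography}

\end{document}
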